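\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
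\newcommand{\Wit}{\widehat{W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The Witten genus of linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Witten genus of a zero locus in the quotient of a vector
bundle by a reductive group is zero as soon as the first Pontryagin class of
the quotient stack comes from the base. As an application we establish the
H\"ohn--Stolz conjecture for quotients of affine complete intersections whose
unstable locus has codimension at least five. The smooth counterparts of these
quotients span the kernel of the rational Witten genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Witten genus}
A complex manifold $X$ carries a sheaf of chiral differential operators if and
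only if the class $\ch_2(T_X)=\frac12p_1(X)$ vanishes in
$H^2(X;\Omega^2\to\Omega^{3,cl})$; see \cite{GMS} and \cite{Br}. The graded
pieces of such a sheaf have filtrations whose quotients assemble into
$\bigotimes_{k\geq1}\Sym_{q^k}(T_X\oplus\Omega^1_X)$. Suppose that $X$ is
compact and spin. The Euler characteristic of this bundle, twisted by a square
root of the canonical bundle, is the Witten genus $\varphi(X)$ up to a power of
$\prod_k(1-q^k)$. Thus $\varphi(X)$ is the first invariant that one wants to
compute once the obstruction is known to vanish.

H\"ohn and Stolz \cite{St} conjectured that $\varphi(X)=0$ for a string manifold
of positive Ricci curvature. In the K\"ahler case this is a statement about
Fano manifolds with $p_1=0$. A physical explanation, in terms of instanton
corrections to chiral differential operators, is discussed in \cite{Ya}.

\subsection{The first Pontryagin class of a quotient}
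Many Fano manifolds are constructed as follows. One takes representations $V$
and $E$ of a reductive group $G$ and an equivariant polynomial map $s:V\to E$,
and forms a quotient $X=Y^{ss}/G$ of the semistable part of $Y=s^{-1}(0)$.
Then $p_1(X)$ is the restriction of the first Pontryagin class of the stack
$[Y/G]$. The latter class is the invariant quadratic form
\[
a(\xi)=\operatorname{tr}_V(\xi^2)-\operatorname{tr}_E(\xi^2)
-\operatorname{tr}_{\fg}(\xi^2),\qquad \xi\in\fg .
\]

Our main result (Theorem \ref{thm:main}) says that $a=0$ implies
$\varphi(X)=0$, provided that some central one-parameter subgroup contracts $V$.
No other condition is placed on the representations or on the stability
parameter. The ambient quotient of $V$ may be singular, and it may have strictly
semistable points. The theorem holds for families over an arbitrary base, with
singular fibres allowed, and it holds in the $C^\infty$ setting.

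\subsection{Applications}
If $Y$ is a complete intersection and $Y\setminus Y^{ss}$ has codimension at
least five in it, then $a$ is detected on $X$. The vanishing of $\varphi(X)$ then
follows from the intrinsic condition $p_1(X)=0$ (Theorem \ref{thm:alg}). The same
is true of zero loci of ample bundles on smooth quotients of $V$, and of families
of weighted complete intersections over any base, under mild conditions on
dimensions (Corollary \ref{cor:alg}). The Fano varieties of
$(k-1)$-planes on an intersection of two quadrics in $\PP^{4k+3}$ are examples
in which $E$ is not a sum of characters (Example \ref{ex:quadrics}).

In the $C^\infty$ setting the main theorem has a converse. A rational string
bordism class has zero Witten genus if and only if it is a linear combination of
manifolds to which the theorem applies (Theorem \ref{thm:kernel}).

We do not prove the conjecture for all Fano manifolds. The argument depends on
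a presentation as above, and we know no way to produce one from the positivity
of $c_1$.

\subsection{Earlier work}
Landweber and Stong proved the vanishing of $\varphi$ for string complete
intersections in projective space, by the residue theorem on an elliptic curve;
see \cite{HBJ}. Residue calculations were later carried out for complete
intersections in products of projective spaces \cite{CH} and in certain toric
varieties \cite{Xi,HLL}. Zhou and Zhuang treated Grassmannians and flag
manifolds, and F\"orster treated Hermitian symmetric spaces; see the
accounts in \cite{Xi,Wi}. Wiemeler \cite{Wi} used group actions to deal with
generalized complete intersections in homogeneous and other
$\mathrm{Spin}^c$-manifolds. These results concern intersections of
hypersurfaces, and not all of them are contained in ours.

Two ideas in the proof are borrowed. The first is to express an elliptic genus
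of a gauge theory as a Jeffrey--Kirwan residue \cite{JK} on a power of the
elliptic curve, which is independent of the stability parameter. It is due to
Benini, Eager, Hori and Tachikawa \cite{BEHT}, who derive it from the path
integral. The second is Martin's comparison of a symplectic quotient with the
quotient by a maximal torus \cite{Ma}. Here the independence is proved directly
(Section \ref{sec:res}). Martin's section is then combined with $s$ in order to
dispose of all poles away from the origin, and of the singularities of the
ambient quotient (Section \ref{sec:sectors}). Dessai has described the kernel of
the rational Witten genus by means of Cayley plane bundles; see \cite{De}.
Theorem \ref{thm:kernel} is proved, in the usual way, by exhibiting polynomial
generators.

\section{Linear reductions}

\subsection{Weights and Chern roots}
Let $K$ be a compact connected Lie group of rank $r\geq1$, with Lie algebra
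$\fk$, complexification $G$ and complexified Lie algebra $\fg$. Fix a maximal
torus $T\subset K$, with cocharacter lattice $\Gamma$ and set of roots $\Phi$.
Put
\[
\fp=\sqrt{-1}\,\fk,\qquad \fa=\Gamma\otimes\RR\subset\fp,\qquad
\ft=\Gamma\otimes\CC .
\]
As a representation of $T$ we have $\fp^*=\fa^*\oplus\fn$. Here $\fn$ is the
real representation which underlies $\bigoplus_{\alpha>0}\CC_\alpha$.

Let $B$ be a closed connected oriented manifold on which $K$ acts trivially, and
let $\cV$ and $\cE$ be $K$-equivariant complex vector bundles on $B$. Each is
a direct sum of weight bundles for $T$. By the splitting principle the
equivariant Chern roots of $\cV$ and $\cE$ have the form
\[
\chi_i+v_i\quad(1\leq i\leq N),\qquad \varepsilon_j+w_j\quad(1\leq j\leq e).
\]
Here $\chi_i,\varepsilon_j$ are weights of $T$, and $v_i,w_j$ are classes of
degree two on a flag bundle over $B$.

\begin{definition}
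The bundle $\cV$ is \emph{positive} if there is a central cocharacter
$\zeta\in\Gamma$ such that $\chi_i(\zeta)>0$ for all $i$.
\end{definition}

Choose an invariant Hermitian metric on $\cV$ and define $\mu:\cV\to\fp^*$ by
$\mu(x)(\xi)=\langle\xi x,x\rangle$. Its component in $\fa^*$ is
$\mu_T(x)=\sum_i|x_i|^2\chi_i$. If $\cV$ is positive, then $\mu_T$ and $\mu$ are
proper.

\subsection{Reductions}

\begin{definition}\label{def:red}
Suppose that $\cV$ is positive, that $\theta\in\fp^*$ is $K$-invariant, and that
$s:\cV\to\cE$ is a smooth $K$-equivariant map over $B$, not necessarily linear.
Regard $(s,\mu-\theta)$ as a section of $\cE\oplus\fp^*$ on the total space of
$\cV$. Assume that
\begin{enumerate}
\item this section is transverse to zero;
\item its zero set $P$ is non-empty, and $K$ acts freely on it.
\end{enumerate}
The closed manifold $X=P/K$ is called a \emph{linear reduction} over $B$.
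\end{definition}

Let $\pi:X\to B$ be the projection. We use the same letter for an equivariant
bundle on $B$ and for the bundle it induces on $X$. Since
$\fk\oplus\fp^*\cong\fg$, there is an isomorphism of real vector bundles
\begin{equation}\label{eq:tangent}
TX\oplus\cE\oplus\fg\cong\pi^*TB\oplus\cV ,
\end{equation}
and we use it to orient $X$. As $T$ acts freely on $P$, the weights $\chi_i$
span $\fa^*$.

\subsection{The anomaly}
The class $2\ch_2(\cV-\cE-\fg)\in H^4(B\times BK;\QQ)$ has three K\"unneth
components. One lies in $H^4(B;\QQ)$. The other two are $a$ and $2m$, where
\begin{equation}\label{eq:anomaly}
a=\sum_i\chi_i^2-\sum_j\varepsilon_j^2-\sum_{\alpha\in\Phi}\alpha^2,\qquad
m=\sum_i\chi_i\otimes v_i-\sum_j\varepsilon_j\otimes w_j .
\end{equation}

\begin{definition}
A linear reduction is \emph{anomaly free} if $a=0$ and $m=0$.
\end{definition}

When $B$ is a point the only condition is $a=0$. The multiplicative class $\Wit$
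which appears next is recalled in \ref{app:witten}.

\begin{theorem}\label{thm:main}
Suppose that $X$ is an anomaly free linear reduction over $B$. Then
\[
\int_X\pi^*\gamma\cdot\Wit(\cV-\cE-\fg)=0\qquad\text{for all }\gamma\in H^*(B;\CC).
\]
In particular, $\varphi(X)=0$.
\end{theorem}

The second assertion follows from the first. Indeed, by \eqref{eq:tangent} we
have $\Wit(TX)=\pi^*\Wit(TB)\cdot\Wit(\cV-\cE-\fg)$, and $p_1(X)$ is pulled back
from $B$. Now apply \eqref{eq:phi}. The first assertion is proved in
\ref{ss:proof}.

\section{Residues}\label{sec:res}

This section uses only the weights. We assume that the $\chi_i$ span $\fa^*$,
that $\chi_i(\zeta)>0$ for all $i$, and that $a=0$. Fix $\tau$ in the upper half
plane and put $\Lambda=2\pi\sqrt{-1}\,(\ZZ+\tau\ZZ)$. Let $\sigma$ be the
Weierstrass function of $\Lambda$.

\subsection{An abelian function}

\begin{notation}
Let $\beta_1,\dots,\beta_M$ be the list which consists of the $\varepsilon_j$
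followed by all the roots. Thus $a=\sum\chi_i^2-\sum\beta_j^2$. In this section
$u=(v,w)\in\CC^N\times\CC^M$ is a vector of complex parameters. Put
\[
\fm=\Bigl\{(v,w)\ :\ \sum_iv_i\chi_i=\sum_jw_j\beta_j\Bigr\},\qquad
f_u(x)=\frac{\prod_j\sigma(\beta_j(x)+w_j)}{\prod_i\sigma(\chi_i(x)+v_i)}
\quad(x\in\ft).
\]
Let $A=\Gamma\otimes(\CC/\Lambda)=\ft/(\Gamma\otimes\Lambda)$. A weight $\chi$
defines a homomorphism $A\to\CC/\Lambda$, which is also denoted by $\chi$.
\end{notation}

\begin{lemma}\label{lem:periodic}
The projection $\fm\to\CC^N$ is surjective. For $u\in\fm$ the function $f_u$
descends to $A$.
\end{lemma}
\begin{proof}
The form $\sum\beta_j^2=\sum\chi_i^2$ is positive definite on $\fa$. Hence the
$\beta_j$ span $\fa^*$, which gives the first claim.

Let $\lambda\in\Gamma$ and let $\omega$ be one of the two given generators of
$\Lambda$. By \eqref{eq:sigma}, translation by $\omega\lambda$ multiplies $f_u$ by
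\[
(-1)^n\exp\Bigl(-c_\omega\Bigl(a(\lambda,x)+\frac\omega2\,a(\lambda,\lambda)
+\sum_iv_i\chi_i(\lambda)-\sum_jw_j\beta_j(\lambda)\Bigr)\Bigr).
\]
Here $a(\ ,\ )$ is the bilinear form of $a$, and
$n=\sum\chi_i(\lambda)+\sum\beta_j(\lambda)$. The exponent is zero. Since an
integer is congruent to its square modulo two, $n\equiv a(\lambda,\lambda)=0$.
\end{proof}

\subsection{Local residues}
The function $f_u$ has at most simple poles along the smooth divisors
\[
D_i=\{x\in A\ :\ \chi_i(x)+v_i=0\},
\]
in the sense that its polar divisor is at most $\sum_iD_i$. For a set $I$ of
indices put $D_I=\bigcap_{i\in I}D_i$.

Every minimal linearly dependent subfamily of the $\chi_i$ satisfies a primitive
integral relation $\sum n_i\chi_i=0$, unique up to sign. We call $u$
\emph{generic} if $\sum n_iv_i\notin\Lambda$ for each of these finitely many
relations. In that case $D_I$ is empty whenever $(\chi_i)_{i\in I}$ is
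linearly dependent.

A \emph{basis} is a set $I$ of indices such that $(\chi_i)_{i\in I}$ is a basis
of $\fa^*$. For a basis $I$, let $d_I$ be the index of the span of these weights
in the weight lattice, and let $C_I\subset\fa^*$ be the cone which they
generate. The set $D_I$ is then finite. For generic $u\in\fm$ and $z\in D_I$,
with a lift $\tilde z\in\ft$, put
\[
\Res_z=\frac1{d_I}\,\lim_{x\to\tilde z}\ f_u(x)\prod_{i\in I}\chi_i(x-\tilde z),
\qquad R_I=\sum_{z\in D_I}\Res_z .
\]

A \emph{wall} is a hyperplane in $\fa^*$ which is spanned by some of the
$\chi_i$. A point of $\fa^*$ is \emph{regular} if it lies on no wall.

\begin{proposition}\label{prop:JK}
For generic $u\in\fm$ and regular $\eta$,
\[
J(\eta):=\sum_{I\,:\,\eta\in C_I}R_I=0 .
\]
\end{proposition}
\begin{proof}
If $\eta(\zeta)<0$, the sum is empty. It therefore suffices to show that $J$ does
not change when $\eta$ crosses a wall $H$ at a point $\eta_0$ which lies on no
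other wall.

Write $H=\lambda^\perp$ with $\lambda\in\Gamma$ primitive, and let $\eta_\pm$ be
regular points near $\eta_0$ with $\pm\eta_\pm(\lambda)>0$. A cone $C_I$ contains
exactly one of the two points if and only if $I=L\cup\{i\}$, where
$(\chi_l)_{l\in L}$ is a basis of $H$ whose cone contains $\eta_0$. The point
which it contains is $\eta_+$ exactly when $\chi_i(\lambda)>0$. So it is
enough to prove, for each such $L$, that
\begin{equation}\label{eq:wall}
\sum_{i\,:\,\chi_i(\lambda)\neq0}\sgn(\chi_i(\lambda))\,R_{L\cup\{i\}}=0 .
\end{equation}

The set $D_L$ is a finite disjoint union of translates of the elliptic curve
$\CC/\Lambda$, which is embedded in $A$ by $\lambda$. Parametrize one of these
translates by $t\mapsto\tilde z+t\lambda$. Let $h(t)$ be the restriction to this
line of
\[
f_u(x)\prod_{l\in L}\chi_l(x-\tilde z).
\]
By genericity, $D_L$ is disjoint from $D_i$ if $i\notin L$ and
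$\chi_i(\lambda)=0$, and no point of $D_L$ lies on two further divisors. So $h$
is a well defined meromorphic function with at most simple poles. They occur at
the points of the sets $D_{L\cup\{i\}}$ with $\chi_i(\lambda)\ne0$. The function
$h$ is elliptic, because $\chi_l(\lambda)=0$ for $l\in L$.

Let $d_L$ be the index of the span of $(\chi_l)_{l\in L}$ in the lattice of
weights which lie in $H$. Since $\lambda$ is primitive,
$d_{L\cup\{i\}}=d_L\,|\chi_i(\lambda)|$. Hence the residue of $h(t)\,dt$ at a
point $z\in D_{L\cup\{i\}}$ equals $d_L\sgn(\chi_i(\lambda))\Res_z$. The residues
of an elliptic function add up to zero. Summing over the components of $D_L$, we
obtain \eqref{eq:wall}.
\end{proof}

\subsection{Confluence of poles}\label{ss:confluence}
Fix a regular $\eta$. We now let $u$ tend to zero.

For $p\in A$ let $I(p)=\{i:\chi_i(p)=0\}$. Let $S\subset A$ be the set of points
$p$ such that $I(p)$ contains a basis. It is finite and contains $0$. Choose lifts
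$\tilde p\in\ft$ of the points of $S$, with $\tilde0=0$, and put
\begin{equation}\label{eq:gp}
g_p(y;u)=f_u(\tilde p+y)\prod_{i\in I(p)}(\chi_i(y)+v_i).
\end{equation}
This function is holomorphic near $(y;u)=(0;0)$, and we identify it with its
Taylor series.

For a basis $I$ let $y_I\in\ft$ be the solution of the equations
$\chi_i(y)+v_i=0$, $i\in I$. It depends linearly on $v$. For a polynomial $g(y;u)$
put
\begin{equation}\label{eq:bracket}
\langle g\rangle_p=\sum_{\substack{I\subset I(p)\\ \eta\in C_I}}
\frac{g(y_I;u)}{d_I\prod_{i\in I(p)\setminus I}(\chi_i(y_I)+v_i)} .
\end{equation}
By \ref{app:toric}, this is the equivariant integral of $g$ over the compact
toric orbifold defined by $(\chi_i)_{i\in I(p)}$ and $\eta$. In particular, it is
a polynomial in $u$. The operation lowers degrees by $|I(p)|-r$, so it extends to
formal power series.

\begin{proposition}\label{prop:sum}
Every homogeneous component of the power series
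$\sum_{p\in S}\langle g_p\rangle_p$ vanishes on $\fm$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:periodic}, the points $u\in\fm$ with $\sum n_iv_i\neq0$ for all
the relations above are dense in $\fm$. Fix such a $u$. Then $tu$ is generic for
all small $t\neq0$.

For the parameter $tu$, the set $D_I$ consists of the points $p+ty_I$, where $p$
runs over the elements of $S$ with $I\subset I(p)$. By \eqref{eq:gp}, the local
residue at such a point is
\[
\frac{g_p(ty_I;tu)}{d_I\prod_{i\in I(p)\setminus I}t\,(\chi_i(y_I)+v_i)} .
\]
Thus the Laurent expansion of $J(\eta)$ in $t$ is the series
$\sum_p\langle g_p\rangle_p$ evaluated at $tu$. It is zero by Proposition
\ref{prop:JK}.
\end{proof}

\section{Sectors}\label{sec:sectors}

Throughout this section $X$ is an anomaly free linear reduction over $B$.

\subsection{Abelian quotients}
The pull-back of $X$ to a flag bundle $B'\to B$ is an anomaly free linear
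reduction over $B'$. Every class in $H^*(B)$ is the fibre integral of a class in
$H^*(B')$. So, for the proof of Theorem \ref{thm:main}, we may assume that all
the weight bundles of $\cV$ and $\cE$ are sums of line bundles. From now on
$v_i,w_j\in H^2(B)$ are the Chern classes of these line bundles, and $w_j=0$ when
$\beta_j$ comes from the list of roots.

The two generators of $\Lambda$ identify $A$ with $T\times T$. Suppose that $p$
corresponds to $(t_1,t_2)$. Then a weight $\chi$ satisfies $\chi(p)=0$ if and only
if it is trivial on both $t_1$ and $t_2$.

\begin{notation}
Let $\cV_p$, $\cE_p$ and $\fn_p$ denote the parts of $\cV$, $\cE$ and $\fn$ which
are fixed by $t_1$ and $t_2$. For regular $\eta$ put
\[
\cM_p=\bigl(\cV_p\cap\mu_T^{-1}(\eta)\bigr)/T .
\]
This is a bundle of compact toric orbifolds over $B$, possibly empty.
\end{notation}

The condition $m=0$ says that the classes $(v,w)$ satisfy the linear equations
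which define $\fm$. A polynomial which vanishes on $\fm$ lies in the ideal of
these equations. Hence Proposition \ref{prop:sum} and \ref{app:toric} give
\begin{equation}\label{eq:sectors}
\sum_{p\in S}\ \int_{\cM_p}\gamma\cdot g_p=0\qquad\text{for all }\gamma\in H^*(B;\CC).
\end{equation}
Here $y$ is interpreted as the Chern class of the $T$-bundle which defines
$\cM_p$.

Let $\mu^\perp$ be the component of $\mu$ in $\fn$. By equivariance,
$s(\cV_p)\subset\cE_p$ and $\mu^\perp(\cV_p)\subset\fn_p$. So $(s,\mu^\perp)$
defines a section $\varsigma_p$ of the orbibundle $\cE_p\oplus\fn_p$ on $\cM_p$.
Its zero set is
\begin{equation}\label{eq:zeros}
\{x\in\cV_p\ :\ s(x)=0,\ \mu(x)=\eta\}/T .
\end{equation}
Note that $\theta$ lies in $\fa^*$, since it is invariant. It need not be
regular.

\subsection{The sectors $p\neq0$}

\begin{lemma}\label{lem:twisted}
Suppose that $p\neq0$ and that $\eta$ is sufficiently close to $\theta$. Then
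$g_p=0$ in $H^*(\cM_p;\CC)$.
\end{lemma}
\begin{proof}
Every point of $\cV_p$ has a non-trivial stabilizer, while $K$ acts freely on
$P$. So $\theta$ does not belong to $\mu(\cV_p\cap s^{-1}(0))$. This set is closed,
because $\mu$ is proper. Hence \eqref{eq:zeros} is empty for $\eta$ near
$\theta$, and the Euler class of $\cE_p\oplus\fn_p$ is zero.

On the other hand, $\sigma$ vanishes on $\Lambda$. So the series $g_p$ is
divisible by the product of the factors $\beta_j(y)+w_j$ over all $j$ with
$\beta_j(p)=0$. This product is a multiple of the Euler class in question.
\end{proof}

\subsection{The sector $p=0$}

\begin{lemma}\label{lem:untwisted}
Suppose that $\eta$ is sufficiently close to $\theta$, and let $\mathfrak W$ be
the Weyl group of $K$. Then, with a sign which does not depend on $\gamma$,
\[
\int_{\cM_0}\gamma\cdot g_0=\pm|\mathfrak W|\int_X\pi^*\gamma\cdot\Wit(\cV-\cE-\fg).
\]
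\end{lemma}
\begin{proof}
Put $\Delta=\prod_{\alpha>0}\alpha(y)$. This is the Euler class of $\fn$. By the
definitions of $g_0$ and of $\Wit$,
\[
g_0=\pm\,e(\cE)\,\Delta^2\cdot\Wit(\cV-\cE-\fg).
\]

Transversality and freeness are open conditions, and $\mu$ is proper. So there is
a ball $U\subset\fa^*$ around $\theta$ over which the sets
$P_\eta=\{s=0,\ \mu=\eta\}$ are cut out transversally. They form a proper smooth
family of free $T$-manifolds, with $P_\theta=P$.

For regular $\eta\in U$ the section $\varsigma_0$ is therefore transverse to zero.
Its zero set $P_\eta/T$ lies in the locus where $\cM_0$ is a manifold, and it is
dual to $e(\cE)\Delta$. The classes $\gamma$ and $y$ extend over the whole family.
It follows that
\[
\int_{\cM_0}\gamma\cdot g_0
=\pm\int_{P_\eta/T}\gamma\,\Delta\,\Wit(\cV-\cE-\fg)
=\pm\int_{P/T}\gamma\,\Delta\,\Wit(\cV-\cE-\fg).
\]

The map $P/T\to X$ is a bundle with fibre $K/T$. The Euler class of its vertical
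tangent bundle is $\pm\Delta$, and the other two factors of the integrand are
pulled back from $X$. The Euler characteristic of $K/T$ is $|\mathfrak W|$, so
integration along the fibre gives the formula. All orientations are induced by
those of $B$ and of fixed representations, so the sign is the same on all
components of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
The set $S$ is finite, and regular points are dense in $\fa^*$. Choose a regular
$\eta$ so close to $\theta$ that Lemma \ref{lem:twisted} applies to every non-zero
$p\in S$, and that Lemma \ref{lem:untwisted} applies as well. Then
\eqref{eq:sectors} reduces to
\[
\pm|\mathfrak W|\int_X\pi^*\gamma\cdot\Wit(\cV-\cE-\fg)=0 .
\]
This holds for every $\tau$, and the theorem follows. \qed

\section{Algebraic quotients}

\subsection{Quotients as reductions}\label{ss:GIT}
Suppose now that $B$ is a smooth projective variety. Let $\cV$ and $\cE$ be
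algebraic $G$-equivariant bundles, with $\cV$ positive, and let $s:\cV\to\cE$ be
an equivariant morphism over $B$. Let $\theta$ be a character of $G$.

A point $x$ of a fibre of $\cV$ is \emph{semistable} if some polynomial $F$ on
that fibre satisfies $F(x)\neq0$ and $F(gx')=\theta(g)^kF(x')$ for all $g$ and
$x'$, with some $k>0$. Let $Y\subset\cV$ be the zero scheme of $s$, and let
$Y^{ss}$ be its semistable locus.

\begin{definition}
Suppose that $Y^{ss}$ is non-empty, that $G$ acts freely on it, and that $s$ is
transverse to zero along it. The smooth projective variety $X=Y^{ss}/G$ is then
called a \emph{linear quotient} over $B$.
\end{definition}

\begin{lemma}\label{lem:KN}
A linear quotient is a linear reduction.
\end{lemma}
\begin{proof}
We use the Kempf--Ness theorem in the form given in \cite[\S6]{Ki}. The set
$\mu^{-1}(\theta)$ consists of semistable points. A semistable orbit meets it if
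and only if the orbit is closed in the semistable locus, and the intersection is
then a single $K$-orbit.

All orbits in $Y^{ss}$ have the same dimension, so they are all closed there.
Hence $Y^{ss}/G=P/K$, and $K$ acts freely on $P$. For $x\in P$ and $\xi\in\fp$ the
vector $\xi x$ is tangent to $Y$, and
$d\mu(\xi x)(\xi)=2|\xi x|^2$. The right hand side is positive for $\xi\neq0$. So
$\mu|_{Y^{ss}}$ is a submersion along $P$. Together with the transversality of
$s$, this gives condition (1) of Definition \ref{def:red}.
\end{proof}

\subsection{Detection of the anomaly}
The class $p_1(X)$ is the image of
\[
p_1(B)+2\ch_2(\cV-\cE-\fg)
\]
under the restriction map $\kappa:H^4(B\times BG;\QQ)\to H^4(X;\QQ)$. So if
$\kappa$ is injective and $p_1(X)=0$, then $X$ is anomaly free.

\begin{theorem}\label{thm:alg}
Let $X=Y^{ss}/G$ be a linear quotient over $B$. Suppose that $s$ vanishes on the
zero section, that $Y$ has pure codimension $\operatorname{rk}\cE$ in $\cV$, and
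that $Z=Y\setminus Y^{ss}$ has codimension at least five in $Y$. If $p_1(X)=0$ in
rational cohomology, then $\varphi(X)=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:KN} and Theorem \ref{thm:main}, it is enough to show that
$\kappa$ is injective. The central cocharacter $\zeta$ retracts $Y$
equivariantly onto the zero section. So $\kappa$ is the restriction map
$H^4_G(Y)\to H^4_G(Y^{ss})$.

Let $d=\dim Y$, and let $\iota:Z\to Y$ be the inclusion. Since $Y$ is a local
complete intersection, the complex $\QQ_Y[d]$ is perverse
\cite[Theorem 5.1.20]{Di}. The functor $\iota^!$ is left exact for the perverse
$t$-structures. Hence the cohomology sheaves of $\iota^!\QQ_Y[d]$ vanish in
degrees below $-\dim Z$, and
\[
H^k_Z(Y;\QQ)=0\qquad\text{for }k<d-\dim Z .
\]
This covers all $k\leq4$. By the Leray spectral sequence over $BG$, the
equivariant cohomology with supports in $Z$ vanishes in these degrees too. The
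exact sequence of the pair $(Y,Y^{ss})$ now shows that $\kappa$ is injective.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $X$ be a smooth projective variety with $p_1(X)=0$ in rational cohomology.
Then $\varphi(X)=0$ in each of the following cases.
\begin{enumerate}
\item $X$ is a linear quotient over $B$ with $G=\CC^*$, all weights of $\cV$ and
$\cE$ are positive, and $\dim X\geq\dim B+4$. In other words, $X$ is a family of
weighted complete intersections over $B$, whose fibres may be singular.
\item $\dim X\geq4$, and $X$ is the transverse zero locus of a section of an ample
bundle on $V^{ss}/G$ which is induced by a representation $E$ of $G$. Here $V$
is a positive representation, $G$ acts freely on $V^{ss}$, and
$V\setminus V^{ss}$ has codimension at least three.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $Z$ is the zero section. Every component of $Y$ has dimension at
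least $\dim X+1\geq\dim B+5$, and so meets $Y^{ss}$. Thus $Y$ has the expected
dimension, and Theorem \ref{thm:alg} applies.

In case (2) the section extends to an equivariant map $s:V\to E$ by Hartogs'
theorem. So $X$ is a linear quotient over a point. The map $\kappa$ is the
composition
\[
H^4(BG)\to H^4(V^{ss}/G)\to H^4(X).
\]
The first map is injective, since the unstable locus has real codimension at
least six. The second is injective by Sommese's theorem
\cite[Theorem 7.1.1]{La}, which gives injectivity in degrees up to $\dim X$.
Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Isotropic subspaces}

\begin{example}\label{ex:quadrics}
Take $G=GL_k$, $V=(\CC^k)^{\oplus n}$ and $\theta=\det$. The quotient of $V$ is the
Grassmannian of $k$-dimensional subspaces of $\CC^n$. Let $x_1,\dots,x_k$ be the
standard weights, and put $Q_1=\sum x_i^2$ and $Q_2=(\sum x_i)^2$. The sums of the
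squares of the weights are as follows:
\[
\begin{array}{c|c|c|c|c}
V&\fg&\Sym^2\CC^k&\bigwedge^2\CC^k&\det\\ \hline
nQ_1&2kQ_1-2Q_2&(k+2)Q_1+Q_2&(k-2)Q_1+Q_2&Q_2
\end{array}
\]
Let $E$ be the sum of $b$ copies of $\Sym^2\CC^k$, $c$ copies of
$\bigwedge^2\CC^k$ and $h$ copies of $\det$. Then $a=0$ whenever
\[
b+c+h=2,\qquad n=2k+b(k+2)+c(k-2).
\]
The bundle induced by $E$ is globally generated, so a general section is
transverse. By Theorem \ref{thm:main}, its zero locus has zero Witten genus.

For $b=2$ the zero locus is the variety of $(k-1)$-planes on a general
intersection of two quadrics in $\PP^{4k+3}$. It has dimension $2k^2+3k$, and its
anticanonical class is $2k+2$ times the Pl\"ucker class. Thus it is a spin Fano
manifold with $p_1=0$, and its dimension is even when $k$ is even. For $k\geq2$ it
is cut out of the Grassmannian by a bundle which is neither ample nor a sum of
line bundles.
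\end{example}

\section{The kernel of the Witten genus}

\subsection{Polynomial generators}
Let $\Omega$ be the rational string bordism ring. For an oriented manifold $X$ of
real dimension $2n$, with $n$ even, let $s_n(X)$ be the integral of the sum of
the $n$-th powers of its Pontryagin roots $x_j$, where $p(X)=\prod(1+x_j^2)$.

We recall the standard description of $\Omega$. It is a polynomial ring with one
generator in each real dimension $2n$, for $n=4,6,8,\dots$. A sequence of string
manifolds $X_n$ of these dimensions is a system of generators if and only if
$s_n(X_n)\neq0$ for every $n$.

\begin{lemma}\label{lem:gens}
For every even $n\geq8$ there is a string manifold $X_n$ of real dimension $2n$,
with $s_n(X_n)\neq0$, which is an anomaly free linear reduction over a point. For
$n\neq12$ it can be taken to be a Fano complete intersection in projective space.
\end{lemma}
\begin{proof}
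Suppose first that $n\neq12$. Then $n+1$ is obtained from $9$, $11$ or $19$ by
adding a non-negative multiple of $6$. So $n+1=3b+8c$ with $b,c\geq0$. Let $X_n$
be a smooth intersection of $b$ quadrics and $c$ cubics in $\PP^{4b+9c-1}$. It has
complex dimension $n$ and is anomaly free. Its first Chern class is $2b+6c$ times
the hyperplane class, and
\[
s_n(X_n)=2^b3^c\,(4b+9c-2^nb-3^nc)\neq0 .
\]

For $n=12$, let $X_{12}\subset\PP^{11}\times\PP^5$ be the zero set of a transverse
$C^\infty$ section of the sum of the line bundles of bidegrees
\[
(2,1),\qquad(2,-1),\qquad(2,0),\qquad(0,2).
\]
This is a linear reduction with $K=U(1)^2$. Let $x,y$ be the hyperplane classes.
Then
\[
a=12x^2+6y^2-(2x+y)^2-(2x-y)^2-4x^2-4y^2=0 ,
\]
and the first Chern class of the stable tangent bundle is $6x+4y$. Since
$x^{12}=y^{12}=0$, the number $s_{12}(X_{12})$ is the coefficient of $x^{11}y^5$ in
\[
-4xy\,(4x^2-y^2)\bigl((2x+y)^{12}+(2x-y)^{12}\bigr).
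\]
This coefficient is $-2^{13}\bigl(\binom{12}4-\binom{12}2\bigr)$, which is not zero.

In all cases the stable tangent bundle is the restriction of a virtual bundle on
the ambient space which has even $c_1$ and zero $p_1$. The cohomology of the
ambient space has no torsion. So $X_n$ admits a string structure.
\end{proof}

\subsection{The kernel}

\begin{theorem}\label{thm:kernel}
The kernel of $\varphi$ on $\Omega$ is the ideal generated by the classes
$[X_n]$, $n\geq8$. As a vector space it is spanned by the classes of the string
manifolds which are anomaly free linear reductions.
\end{theorem}
\begin{proof}
Complete the sequence of Lemma \ref{lem:gens} to a system of generators by
choosing $X_4$ and $X_6$. By \eqref{eq:W} and \eqref{eq:phi}, the genera
$\varphi(X_4)$ and $\varphi(X_6)$ are non-zero multiples of $G_4$ and $G_6$. These
two series are algebraically independent. By Theorem \ref{thm:main},
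$\varphi(X_n)=0$ for $n\geq8$. This proves the first assertion.

For a connected string manifold $B$, the product $X_n\times B$ is an anomaly free
linear reduction over $B$. Such products span the ideal. Conversely, every
anomaly free linear reduction has zero Witten genus by Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Characteristic classes}

\subsection{The Witten class}\label{app:witten}
We follow \cite{HBJ}. The function $\sigma$ is entire and odd. Its zeros are
simple and lie at the points of $\Lambda$, and $\sigma'(0)=1$. For each element
$\omega$ of a basis of $\Lambda$ there is a constant $c_\omega$ such that
\begin{equation}\label{eq:sigma}
\sigma(x+k\omega)=(-1)^k\exp\bigl(kc_\omega(x+k\omega/2)\bigr)\,\sigma(x)
\qquad(k\in\ZZ).
\end{equation}
Put $q=e^{2\pi\sqrt{-1}\,\tau}$ and
$G_{2k}=-\frac{B_{2k}}{4k}+\sum_{n\geq1}\bigl(\sum_{d\mid n}d^{2k-1}\bigr)q^n$. Then
\begin{equation}\label{eq:W}
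\frac{x}{\sigma(x)}=\exp\Bigl(\sum_{k\geq2}\frac{2G_{2k}}{(2k)!}\,x^{2k}\Bigr).
\end{equation}
Let $\Wit$ be the multiplicative class of real vector bundles which is defined by
this even series. On a complex bundle with Chern roots $x_j$ it equals
$\prod_jx_j/\sigma(x_j)$. The Witten genus of a closed oriented manifold is
\begin{equation}\label{eq:phi}
\varphi(X)=\int_X\Wit(TX)\,\exp\bigl(G_2\,p_1(X)\bigr).
\end{equation}

\subsection{Integrals over toric orbifolds}\label{app:toric}
Let $(\chi_i)_{i\in I_0}$ be weights of $T$ which span $\fa^*$ and lie in an open
half-space. Let $\eta$ lie on no hyperplane spanned by them. Then
\[
M=\Bigl\{x\in\CC^{I_0}\ :\ \sum_i|x_i|^2\chi_i=\eta\Bigr\}\Big/T
\]
is a compact toric orbifold of complex dimension $|I_0|-r$, or is empty. The torus
$U(1)^{I_0}$ acts on it, and we denote the equivariant parameters by $v_i$.

The fixed points correspond to the bases $I\subset I_0$ with $\eta\in C_I$. At the
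point which corresponds to $I$, the isotropy group has order $d_I$. The Chern
class $y$ of the $T$-bundle restricts there to $y_I$, and the tangent weights are
$\chi_i(y_I)+v_i$ for $i\in I_0\setminus I$. The localization formula for
orbifolds \cite{Me} therefore identifies \eqref{eq:bracket}, for $I_0=I(p)$, with
the equivariant integral of $g$ over $M$.

Suppose that $\CC^{I_0}$ is replaced by a sum of line bundles on $B$. Then $M$ is
replaced by a bundle of orbifolds over $B$. The integral along its fibres is
obtained from the equivariant integral by substituting the Chern classes of the
line bundles for the $v_i$.

\end{document}
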